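\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{center}
{\Large The uniform infinite planar triangulation is\\[1mm]
the graph of a stationary tessellation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the uniform infinite planar triangulation is the edge graph of a
stationary and isotropic tessellation of $\RR^2$ into Euclidean triangles. This
strengthens the invariant embedding of Benjamini and Tim\'ar \cite{bt}, whose
edges are not required to be straight. We also show that their general embedding
theorem becomes false when straight edges are required, even for triangulations
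of bounded degree and polynomial growth.
\end{abstract}

Keywords: Stochastic geometry; Stationary tessellation; Unimodular random graph;
Uniform infinite planar triangulation; F\'ary's theorem

AMS subject classification: 60D05; 05C10, 05C62, 05C80

\section{Introduction}

Let $(G,\rho)$ be the uniform infinite planar triangulation (UIPT), the local
limit of a uniform simple triangulation of the sphere seen from a uniform vertex
$\rho$. It was introduced by Angel and Schramm \cite{as}. This random graph is
unimodular, which is the counterpart of spatial stationarity for graphs whose
vertices have no positions. Section \ref{model} collects the properties of it
that we need.

\medskip

The edge graph of a stationary tessellation, seen from its typical vertex, is
unimodular, see \cite{al}. In the converse direction, Benjamini and Tim\'ar
\cite{bt} proved that an ergodic, unimodular, one-ended planar graph of finite
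mean degree has an isometry-invariant locally finite embedding in $\RR^2$ if and
only if it is invariantly amenable. The UIPT is one of their main examples.
Tim\'ar and T\'oth \cite{tt} treated graphs with several ends. In these Euclidean
embeddings the edges may bend, so the faces need not be convex.

\medskip

Every finite simple planar graph can be drawn with straight edges \cite{fary}.
The problem is whether this theorem has an invariant version. For non-amenable
triangulations, circle packing gives geodesic edges in the hyperbolic plane
\cite{ahnr,bt}. In the Euclidean plane a circle packing is determined only up to
scaling, and in general it does not give a stationary drawing. As far as we know,
the Euclidean problem has been open, both in general and for the UIPT. We settle
both cases.

\medskip

Section \ref{drawings} defines what it means for a tessellation to realize a
random graph. The positive results are stated in Section \ref{main}. By Theorem
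\ref{general}, a unimodular triangulation is realized by a stationary
tessellation if it has a volume growth exponent and the length of its separating
cycles grows at least like a power. Theorem \ref{uipt} applies this to the UIPT.

\medskip

The proof, in Section \ref{proofs}, has a step that resembles, and is named after, the encapsulation which
Mart\'inez and Nagel \cite{mn} used to prove tail triviality of STIT
tessellations. They show, by a race of exponential clocks, that a given window is
very likely to be enclosed by a convex cell before it is cut. The inside of that
cell can then be treated independently of the outside. We enclose balls of the
graph by cycles in a similar way, and draw these cycles close to nested squares.

\medskip

In Section \ref{comparison} we contrast the UIPT with a triangulation built from
octahedra. It has bounded degrees and polynomial growth, but no stationary
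tessellation realizes it. Thus the invariant version of F\'ary's theorem is false
in general.

\section{The UIPT model}\label{model}

\subsection{Unimodular triangulations}

A {\it triangulation} is the graph $G$ of a simplicial complex homeomorphic to
$\RR^2$. It is simple, locally finite and one-ended. For a cycle $C$ we write
$D(C)$ for the closed triangulated disc bounded by $C$. A random rooted
triangulation $(G,\rho)$, possibly with marks, is {\it unimodular} if it satisfies
the mass transport principle
$$
\EE\sum_v F(G,\rho,v)=\EE\sum_v F(G,v,\rho)
$$
for all measurable, isomorphism-invariant $F\ge 0$. Adding i.i.d.\ labels, or
marks computed from them without reference to the root, preserves this property
\cite{al}.

\medskip

Let $S$ be a finite connected set of vertices. We denote by $N_r(S)$ the set of
vertices within graph distance $r$ of $S$, and we put $B_r=N_r(\rho)$. The
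{\it hull} $S^\bullet$ is the complement of the infinite component of
$G\setminus S$. It is connected, it increases with $S$, and
\begin{equation}\label{hull}
N_r(S^\bullet)\subseteq N_r(S)^\bullet .
\end{equation}
The hulls of two disjoint finite connected sets are either disjoint or strictly
nested. A {\it ray} is an infinite self-avoiding path. We write $\kappa(S)$ for
the maximal number of disjoint rays starting in $S$. By Menger's theorem this is
the minimal size of a vertex set that meets all rays from $S$. Throughout,
disjoint paths are vertex-disjoint.

\medskip

We use the usual planar duality for triangulations: a finite set $U$ which is
disjoint from $S$ and meets all rays from $S$ contains a cycle surrounding $S$.
A shortest such cycle has no chord. For $i\ge1$ let $C_i(S)$ be the set of
vertices of $N_i(S)$ adjacent to the infinite component of $G\setminus N_i(S)$.
It meets all rays from $N_{i-1}(S)$, and no proper subset of it does. So $C_i(S)$
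is a chordless cycle at distance $i$ from $S$ which surrounds $N_{i-1}(S)$. We
call it the $i$-th {\it ring} of $S$.

\medskip

We consider the following two conditions, where $d>0$ and $a\in(0,1]$ are
constants:
\begin{align}
\lim_{r\to\infty}\frac{\log |B_r^\bullet|}{\log r}&=d \quad\hbox{a.s.},
\label{V}\\
\kappa(B_r)&\ge r^a\quad\hbox{for all large $r$, a.s.}\label{C}
\end{align}

\subsection{Growth and connectivity of the UIPT}

Our UIPT is the simple one, of type III in \cite{as}. There it is rooted at an
edge. The unimodular law arises by weighting with $1/\deg\rho$, which does not
affect almost sure statements. Let $G'$ be the UIPT of type II, in which multiple
edges are allowed. We use three known results.

\medskip

\noindent $\bullet$ {\it Core} \cite{as}. With positive probability the simple
core of $G'$ at the root is infinite. Conditioned on this event, $G'$ is obtained
from a simple UIPT $G$ by replacing each edge by a finite, possibly trivial,
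triangulation of a $2$-gon. Given $G$, and away from the root, these are i.i.d.\
and have finite mean size.

\medskip

\noindent $\bullet$ {\it Volume} \cite{angel}. Almost surely the hull of the ball
of radius $r$ in $G'$ has $r^{4+o(1)}$ vertices.

\medskip

\noindent $\bullet$ {\it Skeleton} \cite{krikun} (see also \cite{clg}). Call the
distance from the root of $G'$ the height. The conventions for the root change it
by at most $1$. The hull of radius $j$ is bounded by a cycle $\partial_j$ at
height $j$, which is joined to infinity at heights at least $j$. Every edge $x'x$
of $\partial_j$, oriented clockwise, lies on a face whose third vertex $\pi(x)$
is on $\partial_{j-1}$. The edges of $\partial_{j-1}$ between $\pi(x')$ and
$\pi(x)$ are the children of $x'x$. In this way the edges of $\partial_j$ are the
roots of a forest whose generation $j$ is nonempty. List its trees starting from
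a uniformly chosen root. Then the probability of any forest of $q$ trees is at
most a constant $K$ times its probability for $q$ independent Galton--Watson
trees stopped at generation $j$. Their offspring generating function is
$1-(1+(1-t)^{-1/2})^{-2}$, and such a tree reaches generation $s$ with
probability $(s+1)^{-2}$.

\begin{lemma}\label{uiptcond}
The UIPT satisfies (\ref{V}) with $d=4$ and (\ref{C}) with $a=1/11$.
\end{lemma}

\begin{proof}
Couple $G$ and $G'$ as above. Vertices of $G$ have the same distances in both
graphs. The hull of the $r$-ball of $G'$ contains $B_r^\bullet$, and all its other
vertices were inserted in edges with both ends in $B_{r+1}^\bullet$. There are at
most $3|B_{r+1}^\bullet|$ such edges. By the strong law of large numbers, the size
of that hull is $O(|B_{r+1}^\bullet|)$. This gives (\ref{V}).

Put $s=s(j)=\lfloor j^{1/10}\rfloor$. The probability that fewer than $s$ trees
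rooted on $\partial_j$ reach generation $s$ is at most
$$
K\sum_{q\le j^{2/5}}\frac{q}{(j+1)^2}
+K\sum_{q>j^{2/5}}\PP\big({\rm Bin}(q,(s+1)^{-2})<s\big).
$$
The first sum is $O(j^{-6/5})$. For large $j$, Chernoff's inequality bounds the
terms of the second by $\exp(-q/(8(s+1)^2))$. Both sums are therefore summable
in $j$. Hence a.s., for all large $j$, at least $s$ trees reach generation $s$.
For their roots $x'x$, the paths $x,\pi(x),\ldots,\pi^s(x)$ end at distinct
vertices. They would coalesce after meeting, so they are disjoint.

Now let $U$ meet all rays from $B_r$ in $G$, with $r$ large. Then
$U\setminus B_{r-1}$ meets all rays from $B_{r-1}$, so it contains a cycle
surrounding $B_{r-1}$. View this cycle in $G'$ and let $j-1$ be its maximal
height, so that $j\ge r$. If its length were less than $s(j)$, it would separate
$\partial_{j-s(j)}$ from $\partial_j$. It would then meet $s(j)$ disjoint paths,
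which is impossible. Thus $|U|\ge\lfloor r^{1/10}\rfloor$.
\end{proof}

The exponent $1/11$ is far from optimal. For quadrangulations, Le Gall and
Leh\'ericy \cite{lgl} used the skeleton to prove that separating cycles have
length of linear order.

\section{Straight-line drawings and stationary tessellations}\label{drawings}

A {\it drawing} of a triangulation, or of a finite triangulated disc, is a map $z$
from its vertices to $\RR^2$ whose affine extension to the faces is injective. We
identify $z$ with this extension. The drawings of a finite disc form an open set.
A drawing of a triangulation {\it onto} $\RR^2$ is a homeomorphism, by invariance
of domain. Its triangles then form a locally finite face-to-face tessellation.

\begin{definition}
A stationary face-to-face tessellation $Y$ of $\RR^2$ into triangles
{\em realizes} $(G,\rho)$ if its vertices have finite intensity and its edge graph,
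rooted at the typical vertex, has the law of $(G,\rho)$.
\end{definition}

To produce drawings we use Floater's form \cite{floater} of Tutte's theorem
\cite{tutte}:

\medskip

\noindent (TF) {\it Let the boundary cycle of a finite triangulated disc be
chordless, and let $z$ map it homeomorphically onto the boundary of a convex
polygon. Suppose that each inner vertex is mapped to a convex combination of the
images of all its neighbours, with strictly positive weights. Then $z$ is a
drawing of the disc onto the polygon.}

\medskip

Given a drawing, let $A(v)$ be one third of the total area of the faces at $v$.

\begin{lemma}\label{palm}
Assume that the edges of $(G,\rho)$ carry random lengths such that the marked
graph is unimodular. Assume also that these are a.s.\ the edge lengths of a
drawing $z$ onto $\RR^2$, and that $\EE A(\rho)<\infty$. Then a stationary and
isotropic tessellation realizes $(G,\rho)$.
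\end{lemma}

\begin{proof}
This is the usual Palm inversion, compare \cite{bt}. The lengths determine the
tessellation $T$ given by $z$ up to an isometry. Assign each point of a triangle
to the vertex with the largest barycentric coordinate. The set $Z(v)$ assigned to
$v$ has area $A(v)$. Let $dg$ be the Haar measure of the isometry group,
normalized so that $g(0)$ is distributed according to Lebesgue measure. It is
left, right and inversion invariant. Define the law of $Y$ by
$$
\EE f(Y)=\frac1{\EE A(\rho)}\;\EE\int{\bf 1}\{g^{-1}(0)\in Z(\rho)\}\,f(gT)\,dg .
$$
Fix an isometry $h$ and send from $u$ to $v$ the mass
$$
\int{\bf 1}\{g^{-1}(0)\in Z(u),\ g^{-1}h(0)\in Z(v)\}\,f(gT)\,dg .
$$
The mass transport principle gives $\EE f(Y)=\EE f(hY)$. Next, send the mass
$F(G,v)\int{\bf 1}\{g^{-1}(0)\in Z(u),\ gz(v)\in[0,1]^2\}\,dg$. This shows that the
sum of $F$ over the vertices of $Y$ in $[0,1]^2$ has mean
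$\EE F(G,\rho)/\EE A(\rho)$. So the intensity is $1/\EE A(\rho)$, and the graph
seen from the typical vertex has the required law.
\end{proof}

\section{Main results}\label{main}

\begin{theorem}\label{general}
Every unimodular triangulation that satisfies (\ref{V}) and (\ref{C}) is realized
by a stationary and isotropic tessellation of $\RR^2$ into triangles.
\end{theorem}

Together with Lemma \ref{uiptcond} this gives the result in the title.

\begin{theorem}\label{uipt}
There is a stationary, isotropic, locally finite, face-to-face tessellation of
$\RR^2$ into triangles, with finite vertex intensity, whose edge graph seen from
the typical vertex is the UIPT.
\end{theorem}

The construction uses randomness in addition to the graph, and we make no claim
about moments of the edge lengths. Theorem \ref{counter} below shows that
condition (\ref{C}) cannot be omitted from Theorem \ref{general}.

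\section{Proof of Theorem \ref{general}}\label{proofs}

We first select blocks of vertices on a sequence of scales. Each block will be
drawn in a square whose area is proportional to its size. Inside this square, the
blocks of the previous scale are arranged in rows, along paths of $G$ that are
pulled straight. Condition (\ref{V}) ensures that there are few such blocks.
Condition (\ref{C}) then provides enough disjoint paths to arrange them as we
wish.

\medskip

Let $\eta=\min\{1/10,\,a/(200d)\}$. For $k\ge0$ put
$$
R_k=R_0^{(1+10\eta)^k},\qquad W_k=R_k^{1-\eta},\qquad
M_k=\lceil R_k^{14d\eta}\rceil,\qquad n_k=8M_k^3 .
$$
The constant $R_0$ is large. In particular we assume that, for all $k$,
\begin{equation}\label{param}
4n_k\le W_k\quad\hbox{and}\quad 7n_k^2\le R_k^{a/2}.
\end{equation}
All choices below are made without reference to the root. Finite sets and paths
are selected with the help of i.i.d.\ vertex labels, and real parameters by fixed
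measurable rules.

\begin{lemma}\label{blocks}
There are random families of finite connected sets $S=S^\bullet$, called
$k$-blocks $(k\ge0)$, jointly unimodular with $G$, with the following properties.
Here $\widehat S=N_{W_k}(S)^\bullet$ for a $k$-block $S$.
\begin{itemize}
\item[(i)] Every $k$-block satisfies
$R_k^{d(1-2\eta)}\le|S|\le R_k^{d(1+\eta)}$ and $\kappa(S)\ge R_k^{a/2}$.
\item[(ii)] The sets $\widehat S$ of distinct $k$-blocks are disjoint.
\item[(iii)] Almost surely, for all large $k$ there is a $k$-block
$S^{(k)}\supseteq B_{W_k}$, and $\widehat{S^{(k)}}\subseteq S^{(k+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the exponential shifts of Miller, Peng and Xu \cite{mpx}. Fix $k$, write
$R=R_k$ and $W=W_k$, and put $\beta=(\log R)^2/R$. A vertex $u$ is a {\it centre}
if $|N_R(u)^\bullet|\le R^{d(1+\eta)}$. Give the centres independent variables
$\xi_u$, exponential with rate $\beta$ and conditioned to be at most $R$. Define
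$$
\mu_u(v)=\xi_u-\dist(u,v)-\max\Big\{0,\ \max_{u'\ne u}\big(\xi_{u'}-\dist(u',v)\big)\Big\},
$$
and $V_u(t)=\{v:\mu_u(v)>t\}$ for $t\ge0$. The sets $V_u(0)\subseteq N_R(u)$ are
disjoint. A step towards $u$ does not decrease $\mu_u$. So $V_u(t)$ is connected,
and it contains $u$ unless it is empty. Since $\mu_u$ is $2$-Lipschitz,
(\ref{hull}) gives
\begin{equation}\label{pad}
N_W\big(V_u(t+2W)^\bullet\big)\subseteq V_u(t)^\bullet .
\end{equation}

Call a centre $u$ {\it outer} if $u\notin V_{u'}(0)^\bullet$ for all $u'\ne u$.
The sets $V_u(0)^\bullet$ of outer centres are disjoint. The $k$-blocks are the
sets $V_u(2W)^\bullet$, with $u$ outer, that satisfy (i). Property (ii) follows
from (\ref{pad}).

For (iii), condition on $(G,\rho)$ and let $k$ be large. By (\ref{V}), $\rho$ is a
centre, so a.s.\ $\rho\in V_u(0)$ for some $u$. The hulls $V_u(0)^\bullet$ have
bounded size, so there is a maximal one containing $\rho$. Hence exactly one of
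the events
$$
E_u=\{u\hbox{ is outer and }\rho\in V_u(0)^\bullet\}
$$
occurs. If $E_u$ is possible, then $\dist(\rho,u)\le R+R^{1+2\eta}$. Otherwise
$N_R(u)^\bullet$ would contain the hull of $B_{R^{1+2\eta}}$, which is too large
by (\ref{V}). In particular, at most $R^{2d}$ centres have to be considered.

Increasing $\xi_u$ enlarges $V_u(0)$ and shrinks the other sets $V_{u'}(0)$. So,
given the other variables, there is a threshold $x_u\in[0,R]$ such that $E_u$
holds for $\xi_u>x_u$ and fails for $\xi_u<x_u$. If $\xi_u>x_u+4W$, then $u$ is
outer and $\rho\in V_u(4W)^\bullet$. For $x\in[0,R]$ we have
$$
\PP(x\le\xi_u\le x+4W)\le4\beta W\big(\PP(\xi_u>x)+2e^{-\beta R}\big).
$$
Sum over $u$. The probability that no outer centre has
$\rho\in V_u(4W)^\bullet$ is at most
$$
4\beta W(1+2R^{2d}e^{-\beta R})\le8(\log R)^2R^{-\eta}.
$$
This is summable in $k$, so such a centre a.s.\ exists for all large $k$.

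By (\ref{pad}), the set $S^{(k)}=V_u(2W)^\bullet$ contains $B_W^\bullet$. So it
satisfies (i), by (\ref{V}) and (\ref{C}). Finally,
$\widehat{S^{(k)}}\subseteq N_R(u)^\bullet\subseteq B^\bullet_{3R^{1+2\eta}}$, and
$3R^{1+2\eta}\le W_{k+1}$ for large $k$.
\end{proof}

\begin{definition}
A $k$-block $S'$ is {\em encapsulated} in a $(k+1)$-block $S$ if
$\widehat{S'}\subseteq S$.
\end{definition}

Let $S_1,\ldots,S_m$ be the blocks encapsulated in a $(k+1)$-block $S$. By Lemma
\ref{blocks}(i) and $\eta\le1/10$,
\begin{equation}\label{few}
m\le M_k\quad\hbox{and}\quad |S_j|\le R_k^{-5d\eta}\,|S| .
\end{equation}

The next three lemmas construct the paths. Routing through nested cycles is a
standard technique in the theory of graph minors, see \cite{rs}. We give direct
proofs because we need polynomial bounds.

\begin{lemma}\label{columns}
For every $k$-block $S$ there are $n_k$ disjoint rays with the following
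property. The $i$-th vertex of each ray lies on $C_i(S)$ for $1\le i\le3n_k$, and
all later vertices lie outside $D(C_{3n_k}(S))$.
\end{lemma}

\begin{proof}
Put $n=n_k$ and $c=3n$. By (\ref{param}) there are $(2c+1)n$ disjoint rays from
$S$. Their parts after the last visit to $C_1(S)$ have a cyclic order. Select
every $(2c+1)$-th ray. Keep its part from its last vertex $x$ on $C_c(S)$
onwards, and replace the rest by a shortest path from $S$ to $x$ without its
first vertex. This path has $c$ vertices, one on each of the rings
$C_1(S),\ldots,C_c(S)$.

Suppose that two of these paths meet. Their union is connected, has fewer than
$2c$ vertices, and joins two selected rays without entering the inside of
$C_1(S)$. By planarity it meets all the rays between these two on one side. There
are at least $2c$ such rays, a contradiction.
\end{proof}

We fix the first $3n_k$ vertices of these rays, and call the rays the
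{\it columns} of $S$. Rings and columns form a cylindrical grid. Put
$$
\Gamma(S)=C_{2n_k}(S),\qquad D(S)=D(\Gamma(S)).
$$
A choice of {\it corners} for $S$ is a choice of four vertices of $\Gamma(S)$
lying on columns. They divide $\Gamma(S)$ into four {\it sides}.

\medskip

In the next two lemmas $S$ is a $(k+1)$-block, and $S_1,\ldots,S_m$, with
$m\ge1$, are the blocks encapsulated in it. We write $n=n_k$, $N=n_{k+1}$ and
$D_j^+=D(C_{3n}(S_j))$. By (\ref{param}), the discs
$D(C_{4n}(S_j))\subseteq\widehat S_j$ are disjoint and contained in $S$.

\begin{lemma}\label{bundles}
There are disjoint arcs $I_1,\ldots,I_m$ of $C_{N+1}(S)$, and for each $j$ a bundle
of $4m+4$ paths from $C_{3n}(S_j)$ to $I_j$, with the following properties. All
the paths are disjoint, and they meet $C_{N+1}(S)\cup\bigcup_iD_i^+$ only at
their ends. The paths of bundle $j$ start on columns of $S_j$ and end on columns
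of $S$.
\end{lemma}

\begin{proof}
Put $b=m(4m+4)$, so that $mb\le n\le N$. Let $X_j$ consist of $b$ vertices of
$C_{3n}(S_j)$ on columns of $S_j$, and let $X=\bigcup_jX_j$. Let $X'$ be the set
of vertices of $C_{N+1}(S)$ on columns of $S$. From $D(C_{N+1}(S))$ delete the
vertices of $C_{N+1}(S)\setminus X'$ and of all the sets $D_j^+\setminus X_j$. We
claim that in the remaining graph no set $U$ with $|U|<mb$ separates $X$ from
$X'$.

Since $|U|<n$, for each $i$ one of the rings
$C_{3n+1}(S_i),\ldots,C_{4n}(S_i)$ avoids $U$. Call it $K_i$. Likewise, a ring
$K_0$ among $C_1(S),\ldots,C_N(S)$ avoids $U$. For some $j$ we have
$|U\cap\widehat S_j|<b$. So a column of $S_j$ leads from $X_j$ to $K_j$ and avoids
$U$ on the way. One of the $n$ columns of $S_j$ avoids $U$ altogether. Follow it
from $K_j$ until it first meets $K_0$, replacing each excursion inside a ring
$K_i$, $i\ge1$, by an arc of that ring. Then follow $K_0$ to a column of $S$ that
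avoids $U$, and follow this column to $X'$. This proves the claim.

By Menger's theorem there are $mb$ disjoint paths from $X$ to $X'$, one from each
vertex of $X$. The $b$ paths from $X_j$ divide the annulus between $D_j^+$ and
$C_{N+1}(S)$ into $b$ sectors. Every other disc $D_i^+$, together with its paths,
lies in a single sector. So at most $m-1$ sectors are occupied. Hence there are
$b/m=4m+4$ consecutive paths with no occupied sector between them, and we take
these as bundle $j$. Their ends span an arc $I_j$ that contains no end of a path
from $X\setminus X_j$. Therefore the arcs are disjoint.
\end{proof}

\begin{lemma}\label{lines}
Suppose that each $S_j$ has been given corners and a row number
$i(j)\in\{1,\ldots,p\}$, where $p\le m$. Then there are corners
$v_1,v_2,v_3,v_4$ for $S$, in cyclic order, and paths $P,P',L_1,\ldots,L_{2p}$
with the following properties.
\begin{itemize}
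\item[(i)] $P$ joins $v_4$ to $v_3$ and $P'$ joins $v_1$ to $v_2$. They are
disjoint, they avoid the discs $D(S_j)$, and apart from their ends they lie
strictly inside $\Gamma(S)$.
\item[(ii)] The $L_s$ are disjoint paths from $P$ to $P'$. They lie strictly
inside $\Gamma(S)$ and meet $P\cup P'$ only at their ends. On both $P$ and $P'$
these ends occur in the order $s=2p,\ldots,1$.
\item[(iii)] Only $L_{2i(j)-1}$ and $L_{2i(j)}$ meet $D(S_j)$. They meet it exactly
in two opposite sides, and the corners where they enter are joined by a third
side. The two paths of a row visit its blocks in the same order.
\end{itemize}
\end{lemma}

\begin{proof}
Orient the rings of $S$ consistently. Let $q_1,\ldots,q_4$ be the columns of $S$
on which the first four paths of bundle $1$ end, and let $v_1,\ldots,v_4$ be their
vertices on $\Gamma(S)$. Discard the first four paths of every bundle. All
remaining paths end between $q_4$ and $q_1$. In each bundle, number them
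$-2m,\ldots,-1,1,\ldots,2m$ in the order of their ends.

The path $P$ runs inwards along $q_4$ to $C_{N+1}(S)$, back along this ring to
$q_3$, and outwards to $v_3$. The path $P'$ runs inwards along $q_1$, forwards
along $C_{N+1}(S)$ to $q_2$, and outwards to $v_2$.

The path $L_s$ follows $C_{N+1+s}(S)$ from $q_4$ to $q_1$. Note that
$N+1+s<2N$. It makes a detour at every bundle $j$ with $s\le2i(j)$. For this
detour put $t=2i(j)+1-s$. The path leaves its ring along the column of path $-t$,
follows path $-t$ to $C_{3n}(S_j)$, and later returns in the same way along path
$t$. In between, it proceeds as follows.

\medskip

\noindent $\bullet$ If $t\ge3$, it runs inwards along the column of $S_j$ to
$C_{3n+1-s}(S_j)$. It follows this ring to the column of path $t$, using the arc
that avoids the columns of the paths with numbers strictly between $-t$ and $t$.
Then it runs outwards.

\medskip

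\noindent $\bullet$ The four paths $-2,-1,1,2$ are continued along their columns to
$C_{2n+5}(S_j)$, which lies inside all the rings used in the first case. From
there they are joined to the four corners of $S_j$ by disjoint paths through the
four intermediate rings. Such paths exist by Menger's theorem: any three vertices
miss one of these rings, one of the four incoming columns and one of the four
columns through the corners. By planarity the cyclic order is preserved. We join
the corners reached by $-1$ and $1$ along the side between them. The corners
reached by $-2$ and $2$ are joined along the opposite side.

\medskip

It remains to check that the $L_s$ are disjoint. Let $s'<s$. A detour of $L_s$
crosses the ring of $S$ belonging to $L_{s'}$, and it may cross a ring of $S_j$
used by $L_{s'}$. It does so on the columns of the paths $\pm t$. These lie
strictly between the columns of the paths $\pm t'$, where $t'=2i(j)+1-s'>t$. On
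both rings, $L_{s'}$ omits the arc between the latter columns. So the paths do
not meet. The other assertions hold by construction.
\end{proof}

We now assign sizes to the blocks. Put $\lambda_0=1$ and
$\lambda_{k+1}=(1+2^{-k})^2\lambda_k$, so that
$\lambda=\lim_k\lambda_k<\infty$. For a $k$-block $S$, let $\ell(S)$ be the
smallest integer power of $1+2^{-k}$ which is at least $\lambda_k\sqrt{|S|}$. Then
\begin{equation}\label{area}
1\le\ell(S)^2\le4\lambda^2|S| .
\end{equation}

\begin{lemma}\label{packing}
If $R_0$ is large enough, the following holds for every $(k+1)$-block $S$ and its
encapsulated blocks $S_1,\ldots,S_m$. Disjoint closed squares of sides
$\ell(S_j)$ can be placed in $[1,\ell(S)-1]^2$, in disjoint horizontal rows, so
that each square has the height of its row.
\end{lemma}

\begin{proof}
Put $\ell=\ell(S)$ and $\sigma=\max_j\ell(S_j)\ge1$. We have
$\ell(S_j)/\ell\le(1+2^{-k})^{-1}\sqrt{|S_j|/|S|}$. With (\ref{few}) this gives
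$$
\sum_j\ell(S_j)^2\le(1+2^{-k})^{-2}\ell^2,\qquad\sigma\le R_k^{-2d\eta}\ell .
$$
The sides $\ell(S_j)$ take at most $J=O(2^k\log R_k)$ values. For each value, fill
rows greedily with squares of that size, keeping the width of each row less than
$\ell-2\sigma$. All but at most $J$ rows have width at least $\ell-3\sigma$. So
the total height is at most
$$
\frac{(1+2^{-k})^{-2}\ell^2}{\ell-3\sigma}+J\sigma .
$$
As $R_0\to\infty$, the quantity $4^kR_k^{-2d\eta}\log R_k$ tends to $0$ uniformly
in $k$. So for large $R_0$ the total height is less than $\ell-2\sigma$. The strict
inequalities leave room for gaps between the squares and between the rows.
\end{proof}

The next result says that the drawing of an encapsulated block is almost
unaffected by the part of the graph outside it.

\begin{proposition}\label{finite}
Every block $S$ can be given corners, a drawing $z_S$ of $D(S)$ onto
$[0,\ell(S)]^2$ that maps corners to corners, and a number
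$\delta(S)\in(0,1/4]$, such that:
\begin{itemize}
\item[(i)] Every map of the vertices within distance $2\delta(S)$ of $z_S$ is a
drawing.
\item[(ii)] If $S'$ is encapsulated in $S$, then $\delta(S)\le\delta(S')/2$.
Moreover there is an isometry $\iota$ mapping $[0,\ell(S')]^2$ into
$[1,\ell(S)-1]^2$ such that $|z_S-\iota z_{S'}|\le\delta(S')$ on $D(S')$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the level. Once $z_S$ is constructed, the conditions on
$\delta(S)$ are met by taking it small. If no block is encapsulated in $S$, choose
any corners and apply (TF) with equal weights. This is possible because
$\Gamma(S)$ is chordless.

Otherwise take the rows of Lemma \ref{packing}, numbered from the bottom, and
apply Lemma \ref{lines}. The squares of a row are congruent, so we may order them
from left to right as the paths visit the blocks. Let $y_{2i-1}<y_{2i}$ be the
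heights of the bottom and the top of row $i$, and put $\ell=\ell(S)$. We define
positions $z^0$ on
$$
F=\Gamma(S)\cup P\cup P'\cup\bigcup_sL_s\cup\bigcup_jD(S_j).
$$
Map $v_1,v_2,v_3,v_4$ to $(\ell,\ell),(\ell,0),(0,0),(0,\ell)$, and map $\Gamma(S)$
homeomorphically onto the boundary of the square. On $D(S_j)$ put
$z^0=\iota_jz_{S_j}$. Here $\iota_j$ is the isometry onto the assigned square that
puts the side on $L_{2i(j)-1}$ at the bottom and the two entry corners on the
left. Map $P$ and $P'$ strictly monotonically onto the left and right sides of
the square, with the ends of $L_s$ at height $y_s$. Map $L_s$ strictly
monotonically onto $[0,\ell]\times\{y_s\}$. By Lemma \ref{lines} these
prescriptions are compatible. The map $z^0$ is degenerate, and we now perturb it.

Define a Markov kernel $Q^0$ on the inner vertices of $D(S)$ as follows.

\medskip

\noindent $\bullet$ An inner vertex of $P$, of $P'$, of some $L_s$, or of a vertical
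side of some $S_j$ lies between its two neighbours on that path. It steps to
these two neighbours, with the probabilities that make its position their mean.

\medskip

\noindent $\bullet$ An inner vertex of $D(S_j)$ lies in the convex hull of its
neighbours, since $z_{S_j}$ is a drawing. It steps to them with probabilities that
make its position their mean.

\medskip

\noindent $\bullet$ A vertex outside $F$ steps to a uniformly chosen neighbour.

\medskip

From every vertex this chain can reach $\Gamma(S)$. Indeed, it can reach $F$. It
can then pass from a disc $D(S_j)$ to its boundary, from there to a path $L_s$,
then to $P\cup P'$, and then to a corner of $S$. So the boundary values have a
unique $Q^0$-harmonic extension. The chain never leaves $F$ and $z^0$ is harmonic
there, so this extension equals $z^0$ on $F$.

Let $Q^1$ be the kernel of simple random walk, and put
$Q^\varepsilon=(1-\varepsilon)Q^0+\varepsilon Q^1$. Let $z^\varepsilon$ be the
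$Q^\varepsilon$-harmonic extension of the same boundary values. By (TF),
$z^\varepsilon$ is a drawing for every $\varepsilon\in(0,1]$. It solves a finite
linear system which is invertible at $\varepsilon=0$. Hence $z^\varepsilon\to z^0$
on $F$ as $\varepsilon\to0$. Take $z_S=z^\varepsilon$ with $\varepsilon$ so small
that (ii) holds.
\end{proof}

\begin{proposition}\label{limit}
The triangulation $(G,\rho)$ has edge lengths that satisfy the assumptions of
Lemma \ref{palm}.
\end{proposition}

\begin{proof}
By Lemma \ref{blocks}(iii) there is a.s.\ a $k_0$ such that $S^{(k)}$ is
encapsulated in $S^{(k+1)}$ for all $k\ge k_0$. Put $D_k=D(S^{(k)})$ and
$\delta_k=\delta(S^{(k)})$. The discs $D_k$ increase to $G$. Composing the drawings
$z_{S^{(k)}}$ with isometries, we obtain drawings $z_k$ of $D_k$ onto squares
$\Sigma_k$ such that $|z_{k+1}-z_k|\le\delta_k$ on $D_k$, and such that
$\Sigma_{k+1}$ contains the $1$-neighbourhood of $\Sigma_k$.

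Since $\delta_{k+1}\le\delta_k/2$, the maps $z_k$ converge to a map $z$ with
$|z-z_k|\le2\delta_k$ on $D_k$. By Proposition \ref{finite}(i), $z$ is a drawing of
every $D_k$, and hence of $G$. Since $2\delta_k\le1/2$, the curve
$z(\Gamma(S^{(k)}))$ winds around every point of $\Sigma_{k-1}$. So
$\Sigma_{k-1}\subseteq z(D_k)$. The squares exhaust the plane, and therefore $z$ is
onto $\RR^2$.

Every vertex belongs to $S^{(k)}$ for all large $k$. So the edge lengths of $z$ do
not depend on the root, and the marked graph is unimodular.

If $v$ belongs to a $k$-block $S$, let $A_k(v)$ be one third of the area of the
faces at $v$ in the drawing $z_S$. Otherwise let $A_k(v)=0$. By (\ref{area}), the
average of $A_k$ over any $k$-block is at most $4\lambda^2$. The mass transport
principle gives $\EE A_k(\rho)\le4\lambda^2$. Since $A_k(\rho)\to A(\rho)$ a.s.,
Fatou's lemma yields $\EE A(\rho)\le4\lambda^2$.
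\end{proof}

Theorem \ref{general} follows from Proposition \ref{limit} and Lemma \ref{palm}.

\section{Comparison of the UIPT and nested octahedra}\label{comparison}

In the UIPT, many disjoint paths leave every large ball, and this allowed us to
rearrange the blocks. If large sets are enclosed by cycles of length three, such
freedom is missing. Stationarity then prescribes areas which straight edges may
be unable to produce.

\medskip

The {\it octahedral subdivision} of a triangle $ABC$ adds a triangle $A'B'C'$
inside it. The vertex $A'$ is joined to $B$ and $C$, the vertex $B'$ to $C$ and
$A$, and the vertex $C'$ to $A$ and $B$. We call $A'B'C'$ the central face, and
$AB'C'$, $A'BC'$, $A'B'C$ the corner faces.

Let $T_0$ be a single triangle. To obtain $T_{n+1}$, start with a triangle and
perform $2^n+1$ octahedral subdivisions, each in the central face of the previous
one. Then fill each of the three corner faces of the last subdivision with a copy
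of $T_n$.

The degrees in these triangulated discs are uniformly bounded. The number $f_n$ of
faces of $T_n$ satisfies $f_{n+1}=3f_n+6\cdot2^n+4$, so $f_n/3^n$ has a finite
positive limit. In $T_j$, for $j\ge n$, the proportion of vertices outside the
copies of $T_n$ is $O((2/3)^n)$. Let $(H,\rho)$ be a subsequential local limit of
$T_j$ with a uniform root. It is unimodular \cite{al}, and a.s.\ $\rho$ lies in a
copy of $T_n$ for all large $n$. This copy has diameter $O(2^n)$, and its distance
from the boundary of the next copy is at least $2^n$. So $H$ is a triangulation
which satisfies (\ref{V}) with $d=\log3/\log2$. Its growth is polynomial, so it is
invariantly amenable. On the other hand, $\kappa(B_r)\le3$ for all $r$.

\begin{theorem}\label{counter}
No stationary tessellation of $\RR^2$ realizes $(H,\rho)$.
\end{theorem}

\begin{proof}
Suppose that $Y$ realizes it. The cells of $Y$ have finite positive intensity, and
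the area of the typical cell is positive and integrable. For $n\ge1$, the copies
of $T_n$ are determined by the graph: they are the discs with exactly $f_n$ faces
that are bounded by a $3$-cycle.

Call two cells $n$-equivalent if they are equal or lie in the same copy of $T_n$.
These equivalence relations have finite classes and increase with $n$. By the mass
transport principle, averaging over the class of the typical cell is a conditional
expectation, and the corresponding $\sigma$-algebras decrease. By the reverse
martingale theorem, the average area in this class converges a.s.\ to a finite
positive limit. The typical cell lies in a copy of $T_n$ for all large $n$. Its
area $\alpha_n$ therefore satisfies
\begin{equation}\label{third}
\lim_n\frac{\alpha_n}{\alpha_{n+1}}=\lim_n\frac{f_n}{f_{n+1}}=\frac13
\quad\hbox{a.s.}
\end{equation}

Fix $\varepsilon>0$. Call a copy of $T_n$ {\it small} if its area is less than
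$1/3-\varepsilon$ times that of the copy of $T_{n+1}$ containing it. By
(\ref{third}), the probability that the typical cell lies in a small copy of $T_n$
tends to $0$. By averaging over classes, the probability that its copy of
$T_{n+1}$ contains a small copy of $T_n$ is at most $f_{n+1}/f_n$ times as large.
So some copy of some $T_{n+1}$ contains no small copy of $T_n$. Its last
subdivision is a drawing of the octahedral subdivision of a triangle $ABC$ in which
each corner face has at least the fraction $1/3-\varepsilon$ of the area.

We conclude with Ringel's observation on the octahedron \cite{ringel}. By an affine
map we may keep $ABC$ fixed. Let $\varepsilon\to0$ and pass to a limit of the
points $A',B',C'$. In the limit each corner face has one third of the area, and the
other four faces have area $0$. So $A'\in[B,C]$, $B'\in[C,A]$, $C'\in[A,B]$, and
these three points are collinear. None of them is a vertex of $ABC$, because the
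corner faces have positive area. But no line meets the relative interiors of all
three sides of a triangle. This is a contradiction.
\end{proof}

\end{document}
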